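\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Stokes factors and exponential periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\lc}[2]{\langle #1,#2\rangle}
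\newcommand{\avint}{\int^{\mathrm{av}}}

\begin{document}

\begin{abstract}
We compute the Stokes factors of a meromorphic connection at a pole of any
order and any formal type, the structure group being any complex affine
algebraic group. After a preliminary gauge transformation, their logarithms
are the sums of universal Lie series which always converge. The coefficients
come from a single iterated integral by analytic continuation in its
exponents, and are exponential periods. This answers a question of Bridgeland
and Toledano Laredo, who treated double poles. We also solve the inverse
problem by a closed formula with an explicit domain of convergence.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Fix a complex affine algebraic group $G$ with Lie algebra $\g$, and consider
near $t=0$ a connection
\begin{equation}\label{eq:nabla}
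\nabla=d-dQ-f(t)\frac{dt}{t},\qquad Q=\frac{Q_K}{t^K}+\cdots+\frac{Q_1}{t}.
\end{equation}
Here the $Q_j$ are commuting semisimple elements of $\g$. The function $f$,
which may be multivalued, is bounded on sectors, and its component commuting
with $Q$ is $O(|t|)$. Every meromorphic $G$--connection takes this form after
a ramification and a gauge transformation (\S\ref{ss:reduction}). The
transcendental invariants of $\nabla$ are its {\it Stokes factors}
$S_\ell\in G$, which measure the jumps of its canonical solutions across a
discrete set of rays $\ell$.

\subsection{}

Suppose that $Q=-Z/t$ and that $f$ is constant. Building on the work of
Balser--Jurkat--Lutz \cite{BJL}, Bridgeland and Toledano Laredo showed in this
case that $\log S_\ell$ is a universal Lie series in the components of $f$,
with multilogarithms as coefficients \cite{BTL}. They inverted this series
near $f=0$ by a sum over trees. They also asked whether the Stokes factors at
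a pole of arbitrary order can be written in terms of explicit periods
\cite[\S4.5]{BTL}.

\subsection{}

We answer this question for every connection \eqref{eq:nabla}. In a basis
$\{X_\alpha\}$ of $\g$ which diagonalises $\operatorname{ad}Q$, write
\[\Ad(e^{-Q})f\,\frac{dt}{t}=\sum_\alpha\omega_\alpha X_\alpha.\]
The forms $\omega_\alpha$ have exponential singularities, so their iterated
integrals from $0$ along a ray $\theta$ usually diverge. We prove that, as
functions of the exponents, these integrals have a principal branch $I_\theta$
on a product of cut planes and affine spaces (Theorem \ref{ss:I}). Leaving $0$
on one side of $\ell$ and returning on the other then defines numbers
$M_\ell(\omega_{\alpha_1}\cdots\omega_{\alpha_n})$. Our main result, Theorem
\ref{ss:main}, is that
\[S_\ell=1+\sum_{n\geq1}\ \sum_{\alpha_1,\ldots,\alpha_n}
M_\ell(\omega_{\alpha_1}\cdots\omega_{\alpha_n})\,
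X_{\alpha_1}\cdots X_{\alpha_n},\]
and that the logarithm of this series is a Lie series. Both converge, with no
smallness assumption on $f$ and no genericity assumption on $Q$.

Each coefficient is a finite integer combination of absolutely convergent
integrals, and is an exponential period when the data are algebraic (Theorem
\ref{ss:periods}). For $Q=-Z/t^k$ and polynomial $f$, the coefficients reduce
to Euler integrals divided by values of the Gamma function (Theorem
\ref{ss:monomial}). The multilogarithms of \cite{BTL} are the case where $k=1$
and $f$ is constant.

\subsection{}

The main difficulty is that the eigenvalues of $\operatorname{ad}Q$ may have
several degrees in $1/t$, called {\it levels}. The canonical solutions are
then no longer Laplace transforms, and are no longer determined by their
asymptotics on a sector. Both facts are essential in \cite{BJL,BTL}. We work
instead in an algebra of functions modelled on the multisummable functions of
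Malgrange--Ramis \cite{MR}, in which the required primitives exist and are
unique.

\subsection{}

We also treat the inverse problem. Given any unramified formal type, and
Stokes factors obeying an explicit inequality, Theorem \ref{ss:inverse} writes
down a connection on $\mathbb P^1$ with these invariants. For a double pole,
this replaces the sum over trees of \cite{BTL} by one integral, and gives a
domain of convergence which is uniform in $Z$. It also confirms the
expectation of \cite[\S4.9]{BTL} that the coefficients $J_n$ of the inverse
series are holomorphic on the whole domain considered by Joyce \cite{Joyce}.

\subsection{}

The canonical solutions of a general meromorphic linear system are provided by
multisummation \cite{BBRS}, and can be characterised by the shape of their
jumps \cite{LR,Boalch}. We prove their existence again, since we need to
control their dependence on $f$.

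At level one, the functions $I_\theta$ are, up to exponential factors, the
Borel sums of \'Ecalle's resurgence monomials. The use of such monomials and of
their shuffle relations to expand Stokes constants is due to him \cite{Ecalle}
(see also \cite{Sauzin}), and Theorem \ref{ss:monomial} is a computation in that
tradition. Stokes multipliers have been expressed through connection constants
in the Borel plane, for systems of level one \cite{LRR,LMR} and for the highest
level of some other systems \cite{Remy}. Recently, Xu \cite{Xu} factorised the
Stokes matrices of generic skew--Hermitian systems with a pole of order three,
in terms of boundary values of isomonodromic flows, and proposed a similar
approach to higher orders. We know of no earlier formula by periods, or by Lie
series, which is valid for an arbitrary set of levels.

Solving a Riemann--Hilbert problem by iterating Cauchy integrals is a classical
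idea. It is used in \'Ecalle's synthesis \cite{Ecalle2} and by
Gaiotto--Moore--Neitzke \cite{GMN}. Filippini--Garcia-Fernandez--Stoppa
\cite{FGS} applied it to the double pole of \cite{BTL} for Lie algebras of
formal vector fields, and Barbieri--Stoppa \cite{BS} estimated related
integrals. Our contribution here is the closed formula \eqref{eq:Fn} for all
formal types and groups, together with its domain of convergence.

\subsection{}

The paper is arranged as follows. Section \ref{se:connections} defines the
Stokes factors, and Section \ref{se:map} states the results. Section
\ref{se:local} collects the analytic tools. The functions $I_\theta$ and
$M_\ell$ are constructed in Section \ref{se:iterated}, and the main theorem is
proved in Section \ref{se:factors}. Section \ref{se:laplace} deals with
$Q=-Z/t^k$, and Section \ref{se:RH} with the inverse problem. Statements are
referred to by the number of the paragraph containing them.

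\section{Connections of arbitrary irregular type}\label{se:connections}

\subsection{Exponents and rays}

Let $\DD$ be the universal cover of a punctured disc centred at $t=0$. A real
number $\theta$ is identified with the {\it ray} $\arg t=\theta$ of $\DD$.
Sectors have finite opening and may have small radius, and all estimates in
$t$ refer to $t\to0$.

An {\it exponent} is an element of $\cQ=t^{-1}\C[t^{-1}]$. If
$q=ct^{-k}+\cdots$ has degree $k\geq1$ in $1/t$, put
$\lc q\theta=ce^{-ik\theta}$. We say that $e^q$ {\it decays}, {\it oscillates}
or {\it grows} along $\theta$ according as $\Re\lc q\theta$ is negative, zero
or positive. We call $\theta$ a {\it Stokes ray of $q$} if
$\lc q\theta\in\R_{<0}$. Thus $e^q$ decays precisely along the rays at distance
less than $\pi/2k$ from a Stokes ray. The exponent $0$ has degree $0$ and no
Stokes rays, and none of the three terms applies to it.

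\subsection{The connection $\nabla$}

Let $Q$ be as in \eqref{eq:nabla}, and let $V$ be a faithful
finite--dimensional rational representation of $G$. We have weight
decompositions
\[\g=\bigoplus_{q\in\cQ}\g_q\ \subset\ \End V=\bigoplus_{q\in\cQ}(\End V)_q,\]
where $X$ has weight $q$ if $[Q,X]=qX$. We write $X_q$ for the weight
components of $X$. Our only assumption on $f$ is the following.
\begin{enumerate}
\item[$(f)$] The function $f:\DD\to\g$ is holomorphic, and $f=O(1)$ and
$f_0=O(|t|)$ on every sector.
\end{enumerate}

For a ray $\ell$, let $\s_\ell$ be the sum of the $\g_q$ such that $\ell$ is a
Stokes ray of $q$. These $q$ form a semigroup not containing $0$, so $\s_\ell$
is a Lie subalgebra which acts nilpotently on $V$. We call $\ell$ a {\it Stokes
ray of $\nabla$} if $\s_\ell\neq0$, and {\it admissible} otherwise.

\subsection{Stokes factors}\label{ss:canonical}

We write $\ell\pm$ for $\ell\pm\varepsilon$, where $\varepsilon>0$ is
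sufficiently small.

\begin{defn}
A {\it canonical system} for $\nabla$ is a family of fundamental solutions
$Y_\theta:\DD\to G$, indexed by the admissible rays and locally constant in
$\theta$, such that
\begin{enumerate}
\item[(a)] $Y_\theta e^{-Q}\to1$ along the ray $\theta$;
\item[(b)] for each Stokes ray $\ell$, one has $Y_{\ell-}=Y_{\ell+}S_\ell$ with
$S_\ell\in\exp\s_\ell$.
\end{enumerate}
The elements $S_\ell$ are the {\it Stokes factors} of $\nabla$.
\end{defn}

We shall see that there is exactly one canonical system. For $Q=-Z/t$ and
constant $f$, the solutions of \cite[\S2]{BTL} satisfy (a) and (b), so the
Stokes factors are those of that paper.

\subsection{General meromorphic connections}\label{ss:reduction}

Let $\nabla'$ be any germ of meromorphic $G$--connection. By formal reduction
theory (\cite{BV} for reductive groups, \cite{FH} in general), after a
substitution $t\mapsto t^b$ it has a formal fundamental solution
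\[\hat g\,t^\Lambda e^Q,\qquad \hat g\in G(\C((t))),\quad\Lambda\in\g_0,\]
with $Q$ as in \eqref{eq:nabla}. By Artin approximation, for any $N$ there is a
convergent $g$ with $g^{-1}\hat g\equiv1\bmod t^N$. The substitution
$Y'=g\,t^\Lambda Y$ turns $\nabla'$ into a connection \eqref{eq:nabla} with
$f=\Ad(t^{-\Lambda})\,O(t^{N-K})$. This satisfies $(f)$ when $N$ is large.

Suppose that $\{Y'_\theta\}$ is a locally constant family of fundamental
solutions of $\nabla'$ satisfying (b), and that $Y'_\theta e^{-Q}t^{-\Lambda}$
is asymptotic to $\hat g$ along $\theta$. Then, for large $N$, the
$t^{-\Lambda}g^{-1}Y'_\theta$ form the canonical system of $\nabla$. For
$G=GL_n(\C)$, the multisums of the formal solution are such a family
\cite{LR}. The $S_\ell$ are therefore the usual Stokes factors of $\nabla'$.

\section{The Stokes map and its inverse}\label{se:map}

\subsection{Words}

A {\it letter} is a pair $(q,\phi)$, where $q\in\cQ$ and $\phi$ is holomorphic
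on $\DD$ and $O(1)$ on every sector. If $q=0$ we require $\phi=O(|t|)$. We
denote a letter by the corresponding form $\omega=e^{-q}\phi\,dt/t$. For a word
$w=\omega_1\cdots\omega_n$, set
\[r_j=q_j+\cdots+q_n,\qquad q(w)=r_1,\qquad r_{n+1}=0.\]

Choose a basis $\{X_\alpha\}$ of $\g$ consisting of weight vectors, with weights
$q_\alpha$, and write $f=\sum\phi_\alpha X_\alpha$. By $(f)$, the forms
$\omega_\alpha=e^{-q_\alpha}\phi_\alpha\,dt/t$ are letters. They make up the
{\it alphabet of $\nabla$}, in which letters with different indices are regarded
as different. For $w=\omega_{\alpha_1}\cdots\omega_{\alpha_n}$ put
\[X_w=X_{\alpha_1}\cdots X_{\alpha_n},\qquad
X_{[w]}=[X_{\alpha_1},[X_{\alpha_2},\ldots,X_{\alpha_n}]\cdots].\]

\subsection{The functions $I_\theta$}\label{ss:I}

For $t$ on the ray $\theta$, consider the integral along that ray
\begin{equation}\label{eq:naive}
\int_0^t\omega_1(t_1)\int_0^{t_1}\omega_2(t_2)\cdots
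\int_0^{t_{n-1}}\omega_n(t_n).
\end{equation}
We keep the $\phi_j$ and the degrees $d_j=\deg r_j$ fixed, and regard
$r_1,\ldots,r_n$ as independent variables. Let $\cQ_0(\theta)=\{0\}$ and, for
$d\geq1$,
\[\cQ_d(\theta)=\{r\in\cQ:\deg r=d,\ \lc r\theta\notin\R_{<0}\}
\cong(\C\setminus\R_{\leq0})\times\C^{d-1}.\]

\begin{thm}
The integral \eqref{eq:naive} converges absolutely if $e^{r_j}$ grows along
$\theta$ whenever $r_j\neq0$. It extends to a holomorphic function
$I_\theta(w)$ of
\[(r_1,\ldots,r_n,t)\in
\cQ_{d_1}(\theta)\times\cdots\times\cQ_{d_n}(\theta)\times\DD.\]
For a fixed word, $I_\theta(w)$ is locally constant in $\theta$ away from the
Stokes rays of $r_1,\ldots,r_n$.
\end{thm}

\subsection{The functions $M_\ell$ and $L_\ell$}\label{ss:M}

Put $I_\theta(\emptyset)=M_\ell(\emptyset)=1$.

\begin{defn}
For a ray $\ell$ and a non--empty word $w=\omega_1\cdots\omega_n$, set
\begin{align*}
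M_\ell(w)&=\sum_{j=0}^n(-1)^j\,I_{\ell+}(\omega_j\cdots\omega_1)\,
I_{\ell-}(\omega_{j+1}\cdots\omega_n),\\
L_\ell(w)&=\sum_{m\geq1}\frac{(-1)^{m-1}}{m}\sum_{w=w_1\cdots w_m}
M_\ell(w_1)\cdots M_\ell(w_m),
\end{align*}
where the words $w_1,\ldots,w_m$ are non--empty.
\end{defn}

\begin{prop}
$M_\ell(w)$ does not depend on $t$. For $w\neq\emptyset$, it vanishes unless
$\ell$ is a Stokes ray of $q(w)$.
\end{prop}

\subsection{Formula for the Stokes factors}\label{ss:main}

In the next statement, $w$ runs over the words in the alphabet of $\nabla$, and
$|w|$ denotes the length of $w$.

\begin{thm}
Let $\nabla$ be a connection \eqref{eq:nabla} satisfying $(f)$.
\begin{enumerate}
\item[(i)] $\nabla$ has a unique canonical system. For $\theta$ outside a
countable set,
\[Y_\theta=e^Q\sum_{n\geq0}\sum_{|w|=n}I_\theta(w)X_w.\]
\item[(ii)] For every Stokes ray $\ell$,
\[S_\ell=\sum_{n\geq0}\sum_{|w|=n}M_\ell(w)X_w,\qquad
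\log S_\ell=\sum_{n\geq1}\frac1n\sum_{|w|=n}L_\ell(w)X_{[w]}.\]
\end{enumerate}
The sums over $n$ converge absolutely in every finite--dimensional
representation of $G$.
\end{thm}

\subsection{Periods}\label{ss:periods}

Fix a small rational $\rho>0$, and call $b\in\DD$ a {\it base point} if
$|b|=\rho$ and $\arg b\in\pi\Q$. An {\it elementary integral} of the word
$\omega_1\cdots\omega_j$ is either its iterated integral along the circular arc
between two base points, or an absolutely convergent radial integral
\begin{equation}\label{eq:zigzag}
\int_{b_1}^b\omega_1(t_1)\int_{b_2}^{t_1}\omega_2(t_2)\cdots
\int_{b_j}^{t_{j-1}}\omega_j(t_j),\qquad b_1,\ldots,b_j\in\{0,b\},
\end{equation}
where $b$ is a base point. Let $\cP(w)$ be the $\Z$--span of the products of
elementary integrals of $w_1,\ldots,w_m$, over all factorisations
$w=w_1\cdots w_m$.

\begin{thm}
$M_\ell(w)$ lies in $\cP(w)$, and is computed by the finite recursion of
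\S\ref{ss:recursion}. In particular, if the $q_j$ have algebraic coefficients
and the $\phi_j$ are algebraic over $\overline\Q(t)$, then $M_\ell(w)$ and
$L_\ell(w)$ lie in the ring of exponential periods of \cite[\S4.3]{KZ}.
\end{thm}

\begin{remark}
The exponentials cannot be removed. For $\omega=e^{1/t^2+\beta/t}dt/t$, the
functions $I_{0\pm}(\omega)$ are the primitives which vanish at $0$ along the
rays $\pm\pi/2$. Hence
\[M_0(\omega)=\int_{1-i\infty}^{1+i\infty}e^{x^2+\beta x}\frac{dx}{x}
=\pi i\bigl(1+\operatorname{erf}(\beta/2)\bigr).\]
This does not have moderate growth in $\beta$, unlike a multilogarithm or any
other period of an algebraic family.
\end{remark}

\subsection{Monomial irregular types}\label{ss:monomial}

When $Q=-Z/t^k$ and $f$ is a polynomial, multilinearity reduces the computation
of $M_\ell$ to the following case.

\begin{thm}
Let $\omega_j=e^{z_j/t^k}t^{m_j}dt/t$, where $m_j\geq0$, and $m_j\geq1$ if
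$z_j=0$. Put $a_j=m_j/k$ and $s_j=z_1+\cdots+z_j$, and assume that
$s_n\in\R_{>0}e^{ik\ell}$. Then
\[M_\ell(\omega_1\cdots\omega_n)=\frac{2\pi i}{k^n}\int
\prod_{j=1}^n\frac{(u_j-u_{j-1})^{a_j}}{\Gamma(1+a_j)}\
\prod_{j=1}^{n-1}\frac{du_j}{s_j-u_j}.\]
Here $u_0=0$ and $u_n=s_n$. The points $u_1,\ldots,u_{n-1}$ lie in this order on
the segment $[0,s_n]$, indented by small clockwise arcs around any $s_j$ in its
interior, and $|\arg(u_j-u_{j-1})-k\ell|\leq\pi/2$.
\end{thm}

\begin{remark}
For $k=1$ and $m_j=0$, Theorems \ref{ss:main} and \ref{ss:monomial} give the
formula of \cite[\S9.2]{BTL}. The function $M_n$ of \cite[\S4.4]{BTL} differs
from the integral above by $(-1)^{n-1}$. This is the sign acquired by an
$(n-1)$--fold iterated integral when its path is reversed, and we include it in
all comparisons with \cite{BTL}.
\end{remark}

\subsection{Inverse of the Stokes map}\label{ss:inverse}

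Fix $Q$, an element $\Lambda\in\g_0$, and an admissible ray $\theta_0$. For each
Stokes ray $\ell\in(\theta_0,\theta_0+2\pi)$, choose $\epsilon_\ell\in\s_\ell$.
We use the coordinate $x=1/t$, denote $d/dx$ by a prime, and write
$\ell^*=\R_{>0}e^{-i\ell}$. Pick $p\in\R_{>0}e^{-i\theta_0}$. For
$\theta_0<\arg t<\theta_0+2\pi$, put
\[P=Q+\Lambda\bigl(\log t-\log(1-pt)\bigr),\qquad
E_\ell(x)=\Ad(e^{P})\epsilon_\ell,\]
where $\log(1-pt)$ is the principal branch. Then $P'=Q'-\Lambda/(x-p)$ is
rational, and so is
\[\Pi(x,y)=\frac{xP'(x)-yP'(y)}{x-y}.\]
Define
\begin{multline}\label{eq:Fn}
F_n(x)=\frac1{(2\pi i)^n}\sum_{\ell_1,\ldots,\ell_n}\sum_{j=1}^n\\
\avint\frac{E_{\ell_1}(x_1)\cdots[\Pi(x,x_j),E_{\ell_j}(x_j)]\cdots
E_{\ell_n}(x_n)}{(x_1-x_2)\cdots(x_{n-1}-x_n)}\,dx_1\cdots dx_n.
\end{multline}
The variable $x_j$ runs from $0$ to $\infty$ along $\ell_j^*$. The symbol
$\avint$ means that these $n$ rays are turned through small distinct angles,
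and that the result is averaged over the $n!$ orderings of the angles.

\begin{thm}
Assume that
\begin{equation}\label{eq:small}
\sum_\ell\ \sup_{x\in\ell^*}\|E_\ell(x)\|<1
\end{equation}
for the operator norm given by some Hermitian form on $V$. Then each $F_n$ is
$\g$--valued, and
\[\nabla'=d-dP-\sum_{n\geq1}F_n(x)\frac{dx}{x}\]
converges to a meromorphic connection on $\mathbb P^1$. Away from $t=0$, it has
at most simple poles at $t=\infty$ and $t=1/p$, and the latter is absent if
$\Lambda=0$. It has a formal fundamental solution $\hat g\,t^\Lambda e^Q$ with
$\hat g\in G(\C[[t]])$ and $\hat g(0)=1$, whose Stokes factors are
$S_\ell=\exp\epsilon_\ell$.
\end{thm}

\subsection{The functions $J_n$}\label{ss:J}

Take $Q=-Z/t$ and $\Lambda=0$, and let $\epsilon_z$ be the component of
$\sum_\ell\epsilon_\ell$ on which $\operatorname{ad}Z$ acts by $z$. In
\cite[\S4.8]{BTL}, the local inverse of the Stokes map is expanded as
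\begin{equation}\label{eq:BTLinverse}
f=\sum_{n\geq1}\sum_{z_1,\ldots,z_n}J_n(z_1,\ldots,z_n)\,
\epsilon_{z_1}\cdots\epsilon_{z_n}
\end{equation}
for universal functions $J_n$ on $(\C^*)^n$.

\begin{cor}
With $x_j$ running along $\R_{>0}z_j^{-1}$, one has
\[J_n(z_1,\ldots,z_n)=\frac{z_1+\cdots+z_n}{(2\pi i)^n}
\avint\frac{e^{-z_1x_1-\cdots-z_nx_n}\,dx_1\cdots dx_n}
{(x_1-x_2)\cdots(x_{n-1}-x_n)}.\]
This function is holomorphic wherever $z_j/z_{j+1}\notin\R_{>0}$ for all $j$.
The series \eqref{eq:BTLinverse} converges and inverts the Stokes map whenever
$\sum_z\|\epsilon_z\|<1$.
\end{cor}

\section{Flat functions and local primitives}\label{se:local}

For $r\in\cQ$, let
\[D_r=t\frac{d}{dt}-t\frac{dr}{dt}.\]
The kernel of this operator is $\C e^r$.

\subsection{}\label{ss:watson}

A function is {\it $k$--flat} along a ray if it is $O(\exp(-A|t|^{-k}))$ there
for every $A>0$. A decaying exponential $e^r$ is $k$--flat precisely when
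$\deg r>k$.

Let $h$ be holomorphic on a sector around the ray $\theta$. A {\it
$k$--continuation of $h$ from $\theta$ to $\sigma$} consists of a subdivision of
the segment from $\theta$ to $\sigma$ into finitely many closed intervals and,
for each of them, a bounded holomorphic function on a sector whose opening is a
neighbourhood of that interval. The first function must be $h$, and the
difference of two consecutive functions must be $k$--flat along the common end
of their intervals.

Let $\cA_\theta$ be the set of $h$ which have a $k$--continuation to $\sigma$
whenever $k\geq1$ and $|\sigma-\theta|<\pi/2k$. Passing to common subdivisions
shows that $\cA_\theta$ is an algebra. Let $\cA^0_\theta$ be the ideal of those
$h$ which tend to $0$ along $\theta$. The next result is a form of the relative
Watson lemma of \cite{MR}.

\begin{lemma}
For $r\in\cQ$, the function $e^r$ lies in $\cA^0_\theta$ if and only if $\theta$
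is a Stokes ray of $r$.
\end{lemma}
\begin{proof}
The case $r=0$ is clear, so let $d=\deg r\geq1$. Suppose that $\theta$ is a
Stokes ray of $r$. For $k\geq d$, the function $e^r$ is its own
$k$--continuation. For $k<d$, it is $k$--flat near $\theta$ and can be continued
by $0$.

For the converse, let $F$ be holomorphic and $O(\exp(C|t|^{-d}))$ on an open
sector, and $d$--flat along one of its rays $\sigma_1$. Let $\sigma_2$ be another
of its rays, with $|\sigma_2-\sigma_1|<\pi/d$. Choose $c\in\C$ such that
$\Re(ce^{-id\sigma_1})=A$ and $\Re(ce^{-id\sigma_2})=-C$. By the
Phragm\'en--Lindel\"of principle, $Fe^{c/t^d}$ is bounded between the two rays.
Letting $A\to\infty$ shows that $F$ is $d$--flat along each ray strictly between
them. It follows that $F$ is $d$--flat along every ray of the sector.

Now let $g_1=e^r,g_2,\ldots,g_m$ be a $d$--continuation to $\sigma$. Applying
this remark to $g_2-e^r,\ldots,g_m-e^r$ in turn, we find that $g_m-e^r$ is
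$d$--flat along $\sigma$. So $e^r$ is bounded along $\sigma$. If $\theta$ is not a
Stokes ray of $r$, however, $e^r$ grows along some $\sigma$ with
$|\sigma-\theta|<\pi/2d$.
\end{proof}

\subsection{}\label{ss:green}

For the rest of this section, fix $K\geq1$ and a finite set $\cR$ of exponents of
degree at most $K$. Given a ray $\psi$, use the coordinate
$y=(te^{-i\psi})^{-K}$ near $\psi$, and set
\[U=\{R+se^{i\gamma}:s\geq0,\ |\gamma|\leq\eta\},\qquad
W=(\psi-\eta/K,\psi+\eta/K).\]
We regard $U$ as a subset of $\DD$ via $y$. It lies in the sector of opening $W$
and radius $R^{-1/K}$, and contains a sector over each compact subinterval of
$W$.

\begin{lemma}
Let $\eta$ be sufficiently small, and then $R$ sufficiently large. For each
$r\in\cR$, there is an integral operator $\cG_r$ on holomorphic functions on $U$
such that $D_r\cG_rg=g$ and
\[|g|\leq|t|^m\ \Longrightarrow\ |\cG_rg|\leq C|t|^{m+\deg r}\]
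for $m\in\{0,1,2\}$ with $m+\deg r>0$. The constant $C$ is independent of $R$.
The same paths of integration and the same estimate serve for all nearby
exponents of the same degree.
\end{lemma}
\begin{proof}
We put
\[\cG_rg(t)=e^{r(t)}\int^te^{-r(s)}g(s)\frac{ds}{s},\]
along a path in $U$ which is straight in the coordinate $y$. If $r=0$, we
integrate from $y=\infty$ along a horizontal half--line, and the estimate is
immediate.

Let $d=\deg r\geq1$, $\kappa=d/K\leq1$ and $c=\lc r\psi$. Then $r\sim cy^\kappa$,
and on $U$
\[\arg dr=\arg c+(\kappa-1)\arg y+\arg dy+o(1)\qquad(R\to\infty).\]
If $\Re c<0$, integrate from the vertex $y=R$. Then $\arg dr$ is within
$2\eta+o(1)$ of $\arg c$. If $0\leq\pm\arg c\leq\pi/2$, integrate from $\infty$
along a half--line whose outward direction is $e^{\mp i\eta}$. In that direction,
$\arg dr$ lies in $\arg c\mp[\kappa\eta,2\eta]+o(1)$. In both cases there is a
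constant $c_0>0$ such that $-d\Re r\geq c_0|dr|$ as the path runs towards $t$.

Since $|ds/s|\leq C|s|^d|dr|$, the function $F=|s|^{m+d}e^{-\Re r(s)}$ satisfies
$dF\geq\frac12c_0F|dr|$ along the path when $R$ is large. Hence
\[\int^t|s|^me^{-\Re r(s)}\Big|\frac{ds}{s}\Big|\leq C\int^tF\,|dr|
\leq\frac{2C}{c_0}F(t).\]
All of these inequalities persist, with slightly worse constants, under a small
change of $r$.
\end{proof}

The same computation applies along a ray on which $e^r$ does not oscillate. Fix
a point $b$ on it, and put $b_r=b$ if $e^r$ decays and $b_r=0$ otherwise. Then,
for $m+\deg r>0$,
\begin{equation}\label{eq:radial}
\int_{[b_r,t]}\bigl|e^{r(t)-r(s)}\bigr|\,|s|^m\Big|\frac{ds}{s}\Big|
=O(|t|^{m+\deg r}).
\end{equation}

\subsection{}\label{ss:jump}

\begin{lemma}
Consider a ray along which $e^r$ does not oscillate. Suppose that $\Delta\to0$
and that $D_r\Delta$ is $k$--flat along it, where $k\geq1$. Then $\Delta-ce^r$ is
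$k$--flat for some constant $c$. One may take $c=0$ unless $e^r$ decays and
$\deg r\leq k$.
\end{lemma}
\begin{proof}
If $\deg r\leq k$, then
\begin{equation}\label{eq:constant}
\Delta=ce^r+e^r\int_0^te^{-r}D_r\Delta\,\frac{ds}{s},
\end{equation}
and the last term is $k$--flat. Since $\Delta\to0$, either $c=0$ or $e^r$ decays.

If $\deg r>k$, put $F=\exp(-A|t|^{-k}-\Re r)$. Near $0$ this function is
monotone, and $F\,|dt/t|\leq|dF|$. Thus $|d(e^{-r}\Delta)|\leq C_A|dF|$. If $e^r$
grows, then $F$ and $e^{-r}\Delta$ both tend to $0$. If $e^r$ decays, then
$F\to\infty$. In either case $e^{-r}\Delta=O(F)$, so $\Delta$ is $k$--flat.
\end{proof}

\subsection{Cochains}\label{ss:cochains}

Fix a ray $\theta$ and put
\[\Sigma_k=[\theta-\pi/2k,\theta+\pi/2k],\qquad1\leq k\leq K.\]
Call a ray {\it special} if it is an end of some $\Sigma_k$, or if $e^r$ oscillates
along it for some $r\in\cR$. For each $\psi\in\Sigma_1$, choose an interval $W$ as
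in Lemma \ref{ss:green} whose closure contains no special ray, except possibly
$\psi$. Extract a minimal finite cover $W_0,\ldots,W_N$ of $\Sigma_1$, with centres
$\psi_0<\cdots<\psi_N$ and corresponding regions $U_0,\ldots,U_N$. Choose {\it
cuts}
\[\sigma_a\in W_{a-1}\cap W_a\cap(\psi_{a-1},\psi_a),\qquad1\leq a\leq N.\]
Every special ray in $\Sigma_1$ is a centre, and no cut is special. If $r\in\cR$
and $e^r$ decays along $\psi_a$, then it decays along every ray of
$\overline{W_a}$.

A {\it cochain} is a family of holomorphic functions $g_a=O(|t|)$ on the $U_a$
such that the {\it jump} $g_a-g_{a-1}$ is
\begin{itemize}
\item $k$--flat along $\sigma_a$, if $\sigma_a\in\Sigma_k$;
\item zero along $\sigma_a$, if $\sigma_a\in\Sigma_K$.
\end{itemize}
The $g_a$ with $\psi_a\in\Sigma_K$ glue to the {\it central function} of the
cochain. This is $O(|t|)$ on a sector whose opening is a neighbourhood of
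$\Sigma_K$. For $k\leq K$, the cochain provides a $k$--continuation of it from any
ray of $\Sigma_K$ to any ray in a neighbourhood of $\Sigma_k$. In particular, the
central function lies in $\cA^0_{\theta'}$ for all $\theta'$ close to $\theta$.

\section{Iterated integrals of exponential forms}\label{se:iterated}

\subsection{}\label{ss:primitives}

\begin{prop}
Let $w=\omega_1\cdots\omega_n$, and suppose that $\theta$ is not a Stokes ray of
any $r_j$. There are unique functions $h_1,\ldots,h_n\in\cA^0_\theta$ such that
\begin{equation}\label{eq:h}
D_{r_j}h_j=\phi_jh_{j+1},\qquad h_{n+1}=1.
\end{equation}
They are central functions of cochains, for any $K\geq1$ which bounds the degrees
of the $r_j$. They extend to $\DD$, and depend holomorphically on the
$r_j\in\cQ_{d_j}(\theta)$.
\end{prop}
\begin{proof}
Given $h_{j+1}$, two choices of $h_j$ differ by a multiple of $e^{r_j}$ lying in
$\cA^0_\theta$. This multiple is zero by Lemma \ref{ss:watson}.

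For existence, take $\cR=\{r_1,\ldots,r_n\}$ and argue by descending induction on
$j$. Let $(g_a)$ be a cochain for $h_{j+1}$, or $g_a=1$ if $j=n$. Write $r=r_j$ and
$d=\deg r$, and set
\[\tilde g_a=\cG_r(\phi_jg_a).\]
These functions are $O(|t|)$, because $\phi_jg_a$ is bounded, and is $O(|t|)$ if
$r=0$. By Lemma \ref{ss:jump}, their jumps satisfy the conditions on a cochain,
except possibly at the cuts $\sigma_a\in\Sigma_d$ along which $e^r$ decays. At such
a cut, the conditions hold after a term $c_ae^r$ is subtracted from the jump.

Consider one of these cuts, and let $\ell$ be the Stokes ray of $r$ with
$|\sigma_a-\ell|<\pi/2d$. By assumption $\ell\neq\theta$. If $\ell>\theta$, then
$e^r$ decays along all the rays from $\sigma_a$ to the upper end of $\Sigma_d$,
inclusive. We subtract $c_ae^r$ from every $\tilde g_b$ with $b\geq a$ and
$\psi_b\in\Sigma_d$. These functions remain $O(|t|)$ and satisfy the same equation.
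The jump at $\sigma_a$ is now as required. The only other jump to change is the one
at the first cut above $\Sigma_d$, if there is such a cut. Only $k$--flatness with
$k<d$ is required there, and $c_ae^r$ has this property. If $\ell<\theta$, we add
$c_ae^r$ to every $\tilde g_b$ with $b<a$ and $\psi_b\in\Sigma_d$ instead.

Once all these cuts have been treated, we have a cochain whose central function is
$h_j$. It extends to $\DD$ by \eqref{eq:h}.

Finally, let the $r_j$ vary slightly, with fixed degrees. The proof has used only
that the $\phi_j$ are bounded, and that $\phi_n=O(|t|)$ if $r_n=0$. Decay or growth
along a cut, and decay on $\overline{W_b}$, are open conditions. The same cover and
the same paths can therefore be used, and the estimates of Lemmas \ref{ss:green}
and \ref{ss:jump} are locally uniform. So the integrals defining $\tilde g_a$, and
the constants $c_a$ given by \eqref{eq:constant}, are holomorphic in the $r_j$.
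\end{proof}

\subsection{Proof of Theorem \ref{ss:I}}

Write $h_\theta(w)$ for the function $h_1$ above, and define
$I_\theta(w)=e^{-q(w)}h_\theta(w)$. This is holomorphic on the stated domain, and
\eqref{eq:h} becomes
\begin{equation}\label{eq:dI}
dI_\theta(\omega_1\cdots\omega_n)=\omega_1\,I_\theta(\omega_2\cdots\omega_n).
\end{equation}
A central function lies in $\cA^0_{\theta'}$ for $\theta'$ near $\theta$. By
uniqueness, $I_\theta(w)$ is therefore locally constant in $\theta$.

Suppose that $e^{r_j}$ grows along $\theta$ whenever $r_j\neq0$. With $t_0=t$, we
have for $j\leq n$
\begin{equation}\label{eq:telescope}
\prod_{m=1}^je^{-q_m(t_m)}=e^{-r_1(t)}\,e^{r_{j+1}(t_j)}
\prod_{m=1}^je^{r_m(t_{m-1})-r_m(t_m)}.
\end{equation}
Taking $j=n$ and applying \eqref{eq:radial} to $t_n,\ldots,t_1$ in turn shows that
\eqref{eq:naive} converges absolutely. Each
$I_\theta(\omega_j\cdots\omega_n)=e^{-r_j}h_j$ tends to $0$ along $\theta$, so
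\eqref{eq:dI} shows that $I_\theta(w)$ is equal to \eqref{eq:naive}.\qed

\subsection{Shuffle relations}\label{ss:shuffle}

\begin{lemma}
Let $u,v$ be words, and suppose that $\theta$ is not a Stokes ray of the sum of the
exponents of any subset of their letters. Then
\[I_\theta(u)I_\theta(v)=\sum_wI_\theta(w),\]
where $w$ runs over the shuffles of $u$ and $v$.
\end{lemma}
\begin{proof}
We may assume that $u$ and $v$ are non--empty. By \eqref{eq:dI} and induction on
$|u|+|v|$, the two sides differ by a constant $c$. Multiplying by $e^{q(uv)}$ gives
$ce^{q(uv)}\in\cA^0_\theta$, so $c=0$ by Lemma \ref{ss:watson}.
\end{proof}

Fix a finite alphabet, and form the series $\mathbb I_\theta=\sum_wI_\theta(w)\,w$
in the completed free associative algebra on it. This is defined for $\theta$
outside a countable set, and coefficientwise for $\theta=\ell\pm$. We shall use
the following standard facts \cite[Chapters 1 and 3]{Reu}. A series with constant
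term $1$ satisfies the shuffle relations if and only if its logarithm is a Lie
series. Such series are called grouplike, and they form a group. The inverse of a
grouplike series is obtained by reversing each word $w$ and multiplying it by
$(-1)^{|w|}$. Replacing each word of a homogeneous Lie element of degree $n$ by the
corresponding iterated bracket multiplies that element by $n$.

It follows that
\begin{equation}\label{eq:MM}
\mathbb M_\ell:=\sum_wM_\ell(w)\,w=\mathbb I_{\ell+}^{-1}\,\mathbb I_{\ell-}
\end{equation}
is grouplike, and that $\sum_wL_\ell(w)\,w=\log\mathbb M_\ell$ is a Lie series.

\subsection{Proof of Proposition \ref{ss:M}}

By \eqref{eq:dI}, the series $\mathbb I_{\ell\pm}$ satisfy the same linear
differential equation, so $\mathbb M_\ell$ is constant. Taking coefficients in
\eqref{eq:MM} gives
\begin{equation}\label{eq:jumpI}
I_{\ell-}(w)=\sum_{w=uv}I_{\ell+}(u)M_\ell(v),
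\end{equation}
and therefore
\begin{equation}\label{eq:isolate}
M_\ell(w)e^{q(w)}=h_{\ell-}(w)-\sum_{w=uv,\ u\neq\emptyset}
h_{\ell+}(u)\,M_\ell(v)e^{q(v)}.
\end{equation}

For $u\neq\emptyset$, the functions $h_{\ell\pm}(u)$ lie in $\cA^0_\ell$. Indeed,
let $|\sigma-\ell|<\pi/2k$, and take $K\geq k$ large. Choose $\theta$ on the
appropriate side of $\ell$, and so close to it that $\ell\in\Sigma_K$ and
$\sigma\in\Sigma_k$. A cochain for $h_\theta(u)$ then gives a $k$--continuation from
$\ell$ to $\sigma$.

By induction on the length and Lemma \ref{ss:watson}, each $M_\ell(v)e^{q(v)}$ on
the right of \eqref{eq:isolate} lies in $\cA_\ell$. So
$M_\ell(w)e^{q(w)}\in\cA^0_\ell$, and the same lemma concludes the proof.\qed

\subsection{Proof of Theorem \ref{ss:periods}}\label{ss:recursion}

We prove by induction on $|w|$ that $\cP(w)$ contains $M_\ell(w)$ and the values
$I_{\ell\pm}(w)(b)$, for all rays $\ell$ and base points $b$.

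{\it Step 1.} Let $\theta\in\pi\Q$ be neither a Stokes ray nor a ray of oscillation
for any $r_j$, and let $b$ be the base point on it. Put $b_j=b$ if $e^{r_j}$ decays
along $\theta$, and $b_j=0$ otherwise. If $b_j=0$, then
$I_\theta(\omega_j\cdots\omega_n)$ tends to $0$ along $\theta$. Suppose that $b_1=0$.
Integrating \eqref{eq:dI} from $b_1,b_2,\ldots$ in turn gives
\[I_\theta(w)(b)=\sum_jI_\theta(\omega_{j+1}\cdots\omega_n)(b)
\int_{b_1}^b\omega_1(t_1)\cdots\int_{b_j}^{t_{j-1}}\omega_j(t_j),\]
where the sum is over $j=n$ and the $j<n$ with $b_{j+1}=b$. For the latter,
$e^{r_{j+1}}=O(|t|)$ along $\theta$. So all these integrals converge absolutely, by
\eqref{eq:telescope} and \eqref{eq:radial}. Thus $I_\theta(w)(b)\in\cP(w)$.

{\it Step 2.} If $b'$ is another base point, then
\[I_\theta(w)(b')=\sum_{w=uv}\Big(\int_b^{b'}u\Big)I_\theta(v)(b),\]
where the iterated integrals are taken along the arc. So the class of
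$I_\theta(w)(b)$ modulo $\cP(w)$ does not depend on $b$.

{\it Step 3.} If $\ell$ is not a Stokes ray of $r_1$, then $M_\ell(w)=0$. By
\eqref{eq:jumpI}, this class does not change when $\theta$ crosses $\ell$. Every
component of the complement of the Stokes rays of $r_1$ contains a ray to which
Step 1 applies. So the class is always zero.

{\it Step 4.} Solving \eqref{eq:jumpI} for $M_\ell(w)$ now gives
$M_\ell(w)\in\cP(w)$.

Up to sign, each generator of $\cP(w)$ is an absolutely convergent integral of
$e^{-\sum q_j(t_j)}\prod\phi_j(t_j)\,dt_j/t_j$ over a finite union of
semialgebraic sets defined over the real algebraic numbers. This gives the last
assertion.\qed

\section{Computation of the Stokes factors}\label{se:factors}

In this section we prove Theorem \ref{ss:main}. Any representation is a summand of
a faithful one, so it is enough to work in $V$.

\subsection{}

Let $\cR$ be the set of weights of $\End V$. Call $\theta$ {\it generic} if no ray
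in $\theta+\pi\Q$ is a Stokes ray of an element of the group generated by $\cR$.
This excludes only countably many rays. No $e^q$ with $q\in\cR$ oscillates along a
generic ray.

For any ray $\sigma$, let $\n_\sigma$ be the sum of the $(\End V)_q$ such that $e^q$
decays along $\sigma$. Let $\n^k_\sigma$ and $\n^{>k}_\sigma$ be the parts with
$\deg q=k$ and $\deg q>k$. If $e^q$ and $e^{q'}$ decay, then so does $e^{q+q'}$, and
$\deg(q+q')=\max(\deg q,\deg q')$. So $\n_\sigma$ is a nilpotent associative
algebra, $\n^k_\sigma$ is a subalgebra, and $\n^{>k}_\sigma$ is an ideal. Moreover,
the projection $\pi_k$ of $\End V$ which deletes the weights of degree greater than
$k$ is multiplicative on $1+\n_\sigma$.

If no $e^q$ with $q\in\cR$ oscillates along $\sigma$, then for $C\in\End V$
\begin{equation}\label{eq:flat}
e^QCe^{-Q}\to1\text{ along }\sigma\quad\Longleftrightarrow\quad C\in1+\n_\sigma.
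\end{equation}

\subsection{Uniqueness}

Let $Y_\theta$ and $\widetilde Y_\theta$ be two canonical systems, and put
$C_\theta=Y_\theta^{-1}\widetilde Y_\theta$. By \eqref{eq:flat},
$C_\theta\in1+\n_\theta$ for generic $\theta$. Across a Stokes ray,
$C_{\ell-}=S_\ell^{-1}C_{\ell+}\widetilde S_\ell$. The three factors lie in
$1+\n_\sigma$ for generic $\sigma$ slightly above $\ell$, so this relation is
preserved by $\pi_k$.

Fix a generic $\theta$ and $k\geq1$. Put $\theta_\pm=\theta\pm\pi/2k$, and consider
the subalgebras
\[B_\pm=\n^k_{\theta_\pm}\oplus\bigoplus_{\deg q<k}(\End V)_q.\]
The algebra $B_\pm$ contains $\pi_k(C_{\theta_\pm})$. It also contains the images
under $\pi_k$ of $S_\ell$, $\widetilde S_\ell$ and their inverses, for every $\ell$
between $\theta$ and $\theta_\pm$, because $|\ell-\theta_\pm|<\pi/2k$. Hence
$\pi_k(C_\theta)\in B_+\cap B_-$. No exponential of degree $k$ decays along both
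$\theta_+$ and $\theta_-$, so $C_\theta$ has no component of degree $k$. Since $k$
is arbitrary, $C_\theta=1$.

\subsection{Local solutions}

Fix a generic $\theta$ and a cover as in \S\ref{ss:cochains}. We replace $f$ by
$\lambda f$, where $|\lambda|\leq2$. The function $Y=He^Q$ is horizontal if and only
if
\begin{equation}\label{eq:H}
D_rH_r=\lambda(fH)_r\qquad(r\in\cR).
\end{equation}

On $U_a$, consider the operator $TX=\sum_r\cG_r(fX)_r$. By $(f)$ and Lemma
\ref{ss:green}, $T1=O(|t|)$. Suppose that $\|X\|\leq|t|$. Then $(TX)_0=O(|t|)$, and
$(TX)_r=O(|t|^2)$ for $r\neq0$. It follows that
\[(f\,TX)_0=f_0(TX)_0+\sum_{r\neq0}f_{-r}(TX)_r=O(|t|^2),\]
and hence that $\|T^2X\|\leq C|t|^2\leq CR^{-1/K}|t|$, with $C$ independent of $R$.
For large $R$, the series
\[H_a=\sum_{n\geq0}\lambda^nT^n1\]
therefore converges to a solution of \eqref{eq:H}, and $H_a=1+O(|t|)$ uniformly in
$\lambda$.

Put $Y_a=H_ae^Q$. By \eqref{eq:flat}, the transition matrix $C_a=Y_{a-1}^{-1}Y_a$
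lies in $1+\n_{\sigma_a}$. It is holomorphic in $\lambda$, and equal to $1$ at
$\lambda=0$. All these properties persist if $Y_a$ is multiplied on the right by an
element of $1+\n_{\psi_a}$ which is holomorphic in $\lambda$ and equal to $1$ at
$\lambda=0$.

\subsection{}\label{ss:sweep}

The following normalisation is a variant of those in \cite{MR,LR}.

\begin{lemma}
After such modifications, one may assume that $C_a\in1+\n^{>k}_{\sigma_a}$ whenever
$\sigma_a\in\Sigma_k$. In particular, $C_a=1$ if $\sigma_a\in\Sigma_K$.
\end{lemma}
\begin{proof}
Suppose that this holds for all indices less than $k$. We treat the cuts in
$\Sigma_k$ in increasing order. Let $\sigma_a$ be the current one, so that
$C_a\in1+\n^k_{\sigma_a}+\n^{>k}_{\sigma_a}$.

If $q\in\cR$ has degree $k$, then $\Re\lc q\sigma$ changes sign exactly once on
$\Sigma_k$, and does not vanish at the ends. Thus
$\n^k_{\sigma_a}=\n'\oplus\n''$, where the weights of $\n'$ decay from the lower end
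of $\Sigma_k$ to $\sigma_a$, and those of $\n''$ decay from $\sigma_a$ to the upper
end. Both summands are subalgebras. We can write
\[\pi_k(C_a)=N'N'',\qquad N'\in1+\n',\quad N''\in1+\n'',\]
by solving for the weight components in increasing order of
$-\Re\lc q{\sigma_a}$. The factors are polynomial in $C_a$, and are equal to $1$
when $C_a=1$.

Replace $Y_b$ by $Y_bN'$ for all $b<a$ with $\psi_b\in\Sigma_k$, and replace $Y_a$ by
$Y_a(N'')^{-1}$. The new $C_a$ lies in $1+\n^{>k}_{\sigma_a}$. At an earlier cut
$\sigma_b\in\Sigma_k$, the matrix $C_b$ is conjugated by $N'$, and so remains in
$1+\n^{>k}_{\sigma_b}$. The only other changes occur at $\sigma_{a+1}$ and at the
last cut below $\Sigma_k$, if these exist. At each of these cuts $\sigma$, the
transition matrix is multiplied by an element of $1+\n^k_\sigma$. This preserves the
conditions with index less than $k$.
\end{proof}

\subsection{Convergence}

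With this normalisation,
\[H_a-H_{a-1}=H_{a-1}\,e^Q(C_a-1)e^{-Q}\]
is $k$--flat along $\sigma_a\in\Sigma_k$, uniformly in $\lambda$, and vanishes if
$\sigma_a\in\Sigma_K$. So the entries of $(H_a-1)$ are cochains. By Cauchy's formula,
so are those of its Taylor coefficients in $\lambda$.

Let $H=1+\sum_{n\geq1}\lambda^nH^{(n)}$ be obtained by gluing the $H_a$ over
$\Sigma_K$. The entries of $H^{(n)}$ lie in $\cA^0_\theta$ for $n\geq1$, and
$D_rH^{(n)}_r=(fH^{(n-1)})_r$, where $H^{(0)}=1$. By Lemma \ref{ss:watson}, these
conditions determine the $H^{(n)}$. By \eqref{eq:h}, they are satisfied by
$\sum_{|w|=n}h_\theta(w)X_w$. Therefore
\begin{equation}\label{eq:Ylambda}
Y_\theta(\lambda):=He^Q=e^Q\sum_{n\geq0}\lambda^n\sum_{|w|=n}I_\theta(w)X_w.
\end{equation}
The left--hand side solves a linear equation depending holomorphically on $\lambda$,
so it is holomorphic and invertible on $\{|\lambda|<2\}\times\DD$. Its Taylor series
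thus converges absolutely at $\lambda=1$, for every $t\in\DD$.

\subsection{End of the proof of Theorem \ref{ss:main}}

Since $\mathbb I_\theta$ is grouplike, the Taylor series of $e^{-Q}Y_\theta(\lambda)$
lies in $\exp(\lambda\g[[\lambda]])\subset G(\C[[\lambda]])$. The equations which
define $G$ in $GL(V)$ therefore hold identically in $\lambda$, and
$Y_\theta(\lambda)$ takes values in $G$.

For any ray $\ell$, let $S_\ell(\lambda)$ be the image of $\mathbb M_\ell$ under
$w\mapsto\lambda^{|w|}X_w$. By \S\ref{ss:shuffle} and Proposition \ref{ss:M},
\begin{equation}\label{eq:logS}
\log S_\ell(\lambda)=\sum_{n\geq1}\frac{\lambda^n}{n}\sum_{|w|=n}L_\ell(w)X_{[w]}
\ \in\ \s_\ell[[\lambda]].
\end{equation}
In particular, $S_\ell(\lambda)=1$ if $\ell$ is admissible.

Modulo a fixed power of $\lambda$, the series \eqref{eq:Ylambda} is a piecewise
constant function of $\theta$. By \eqref{eq:MM}, its jumps are the $S_\ell(\lambda)$.
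It follows that $Y_\theta(\lambda)$ is the same for all generic $\theta$ in an
interval of admissible rays. We define it on the whole interval to be this common
value. It also follows that $S_\ell(\lambda)$ is the Taylor series of
$Y_{\ell+}(\lambda)^{-1}Y_{\ell-}(\lambda)$, and so converges for $|\lambda|<2$. The
same is true of \eqref{eq:logS}, since the logarithm is a polynomial map on
$1+\n_\ell$.

Now put $\lambda=1$. We have proved condition (b) of Definition \ref{ss:canonical}
and the formulae of the theorem. For generic $\theta$, we have
$Y_\theta e^{-Q}\to1$ along all rays within $\pi/2K$ of $\theta$. This gives
condition (a) for every admissible ray.\qed

\section{Laplace transform}\label{se:laplace}

In this section we prove Theorem \ref{ss:monomial}. A rotation of $t$ multiplies both
sides by the same factor, so we may assume that $\ell=0$. Put $x=t^{-k}$ and
$\zeta_j=z_j+\cdots+z_n$. Then $\zeta_1=s_n>0$ and $r_j=-\zeta_jx$, and \eqref{eq:h}
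reads
\begin{equation}\label{eq:hx}
-k\Big(\frac{d}{dx}+\zeta_j\Big)h_j=x^{-a_j-1}h_{j+1}.
\end{equation}

\subsection{}

Choose $\eta>0$ so small that no $\zeta_j$ has argument in $[-\eta,0)$. On the sector
$-\eta\leq\arg v\leq0$, with the $\zeta_j$ removed, define
\[\tau_n(v)=\frac{v^{a_n}}{k\,\Gamma(1+a_n)},\qquad
\tau_j(v)=\int_0^v\frac{(v-s)^{a_j}}{k\,\Gamma(1+a_j)}\,
\frac{\tau_{j+1}(s)}{s-\zeta_{j+1}}\,ds.\]
The paths stay in this sector, avoid the $\zeta_m$, and have non--decreasing real
part. Recall that $a_j\geq0$, and that $a_n\geq1/k$ if $\zeta_n=0$. Descending
induction on $j$ then shows that
\begin{itemize}
\item $\tau_j(v)/(v-\zeta_j)=O(|v|^{1/k-1})$ as $v\to0$;
\item $\tau_j$ grows at most like a power of $|\log|v-\zeta_m||$ near each
$\zeta_m>0$;
\item $\tau_j$ grows at most polynomially as $v\to\infty$.
\end{itemize}

\begin{lemma}
The integral defining $\tau_1(\zeta_1)$ converges, and
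$\tau_1(v)-\tau_1(\zeta_1)=O(|v-\zeta_1|^\delta)$ for some $\delta>0$.
\end{lemma}
\begin{proof}
This is clear if $n=1$. Otherwise, either $\zeta_2\neq\zeta_1$, or $z_1=0$ and so
$a_1>0$. In both cases there is a $\delta\in(0,1)$ such that, near $\zeta_1$,
\[|s-\zeta_1|^{a_1}\,\Big|\frac{\tau_2(s)}{s-\zeta_2}\Big|
=O(|s-\zeta_1|^{\delta-1}).\]
This gives the convergence. Let $\varepsilon=|v-\zeta_1|$. To compute $\tau_1(v)$,
follow the path used for $\tau_1(\zeta_1)$ as far as $\zeta_1-\varepsilon$, and then
the circle of radius $\varepsilon$ about $\zeta_1$. The parts of the two paths within
$2\varepsilon$ of $\zeta_1$ contribute $O(\varepsilon^\delta)$. On the remaining,
common part,
\[(v-s)^{a_1}-(\zeta_1-s)^{a_1}=O(\varepsilon|s-\zeta_1|^{a_1-1}),\]
and this again contributes $O(\varepsilon^\delta)$ to the difference.
\end{proof}

\subsection{}

Let $\theta<0$ be small. The functions
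\begin{equation}\label{eq:laplace}
\int_0^{\infty e^{ik\theta}}e^{-xv}\frac{\tau_j(v)}{v-\zeta_j}\,dv
\end{equation}
satisfy \eqref{eq:hx}, and tend to $0$ along all rays with $|\arg t-\theta|<\pi/2k$.
The $h_j$ of Proposition \ref{ss:primitives} have the same properties, since we may
take $K=k$ there. No non--zero multiple of $e^{r_j}$ tends to $0$ along all these
rays. Hence \eqref{eq:laplace} is equal to $h_j$.

Now let $x=1-iy$ with $y\to+\infty$, so that $\arg t\to\pi/2k$. For
$u\neq\emptyset$, the central function $h_{0+}(u)$ tends to $0$ along this line. If
$w=uv$ and $M_0(v)\neq0$, then $q(u)$ is a real multiple of $x$, so $e^{-q(u)}$ is
bounded on the line. By \eqref{eq:jumpI},
\[M_0(w)=\lim_{y\to\infty}I_{0-}(w)=\lim_{y\to\infty}
\int_0^{\infty}e^{-x(v-\zeta_1)}\frac{\tau_1(v)}{v-\zeta_1}\,dv,\]
where the path has been turned onto the real axis and passes below the $\zeta_j$.
Write $\tau_1=\tau_1(\zeta_1)+(\tau_1-\tau_1(\zeta_1))$. The first term contributes
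$2\pi i\,\tau_1(\zeta_1)$ to the limit, by the residue theorem. For the second, the
estimates above allow us to integrate along the real axis itself, and the limit is
zero by the Riemann--Lebesgue lemma.

Thus $M_0(w)=2\pi i\,\tau_1(\zeta_1)$. Writing out the definition, with $v_1=\zeta_1$
and $v_{n+1}=0$, gives
\[\tau_1(\zeta_1)=\frac1{k^n}\int\prod_{j=1}^n
\frac{(v_j-v_{j+1})^{a_j}}{\Gamma(1+a_j)}\prod_{j=2}^n\frac{dv_j}{v_j-\zeta_j}.\]
The substitution $u_j=s_n-v_{j+1}$ turns $v_{j+1}-\zeta_{j+1}$ into $s_j-u_j$. It
turns a path below the real axis into a path above it, whose arcs are clockwise. This
proves the theorem.\qed

\section{The Riemann--Hilbert problem}\label{se:RH}

In this section we prove Theorem \ref{ss:inverse} and Corollary \ref{ss:J}. We return
to the notation of \S\ref{ss:inverse}, so that $x=1/t$.

\subsection{}\label{ss:cauchy}

Abbreviate $E_j=E_{\ell_j}(x_j)$ and
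\[d\nu_n=\frac1{(2\pi i)^n}\frac{dx_1\cdots dx_n}{(x_1-x_2)\cdots(x_{n-1}-x_n)}.\]
For $x\in\C^*$ not on any $\ell^*$, put
\[H_n(x)=\sum_{\ell_1,\ldots,\ell_n}\avint\frac{E_1\cdots E_n}{x_n-x}\,d\nu_n,\qquad
\check H_n(x)=\sum_{\ell_1,\ldots,\ell_n}\avint\frac{E_1\cdots E_n}{x-x_1}\,d\nu_n.\]
Each $E_\ell$ is bounded on a thin sector around $\ell^*$, and decays exponentially
there. Points $x,y$ on two distinct rays satisfy $|x-y|\geq c(|x|+|y|)$. Integrating
one variable at a time, we see that these integrals converge absolutely, also after
polynomial factors are inserted. We also see that
\begin{equation}\label{eq:ends}
H_n,\ \check H_n,\ xH_n'=
\begin{cases}O(|\log|x||^n)&\text{as }x\to0,\\ O(1/|x|)&\text{as }x\to\infty.\end{cases}
\end{equation}

By Cauchy's theorem, the contours may be turned so long as they cross neither each
other nor $x$. Thus each integral depends only on the ordering of the small angles.
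Turning all the contours near $\ell^*$ together shows that the functions continue
analytically across $\ell^*$ from either side, and that \eqref{eq:ends} is uniform up
to $\ell^*$.

In a random ordering, the relative orders of two disjoint sets of variables are
independent. A product of averaged integrals is therefore the averaged integral of the
product.

\subsection{}\label{ss:formalRH}

Consider the formal series $H=1+\sum_{n\geq1}\lambda^nH_n$.

\begin{lemma}\hfill
\begin{enumerate}
\item[(i)] $H\in\exp(\lambda\g[[\lambda]])$.
\item[(ii)] $H^{-1}=1+\sum_{n\geq1}\lambda^n\check H_n$. For $A\in\End V$ and $n\geq1$,
the coefficient of $\lambda^n$ in $HAH^{-1}$ is
\[\sum_{\ell_1,\ldots,\ell_n}\sum_{j=1}^n\avint
\frac{E_1\cdots[A,E_j]\cdots E_n}{x-x_j}\,d\nu_n.\]
\item[(iii)] The continuations $H_{\ell\pm}$ of $H$ from the rays $\arg t=\ell\pm$
satisfy $H_{\ell-}=H_{\ell+}\exp(\lambda E_\ell)$.
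\end{enumerate}
\end{lemma}
\begin{proof}
(i) The kernels $1/((x_1-x_2)\cdots(x_{n-1}-x_n)(x_n-x))$ satisfy the shuffle relations
in the variables $x_j$. This follows by induction on the total length from
\[\frac1{(y-x)(z-x)}=\frac1{(z-y)(y-x)}+\frac1{(y-z)(z-x)},\]
where $y$ and $z$ are the last variables of the two factors. Expanding each $E_\ell$ in
a basis of $\g$ then exhibits $H$ as the image of a grouplike series.

(ii) Put $H_0=\check H_0=1$. By partial fractions, the integrand of
$H_jA\check H_{n-j}$ is
\[E_1\cdots E_j\,A\,E_{j+1}\cdots E_n
\Big(\frac1{x-x_{j+1}}-\frac1{x-x_j}\Big)d\nu_n,\]
where the terms involving $x_0$ or $x_{n+1}$ are omitted. Summing over $0\leq j\leq n$
gives the stated expression. It vanishes for $A=1$, which identifies $H^{-1}$.

(iii) Fix $\ell_1,\ldots,\ell_n$ and distinct contours. Let $K_j(x)$ be the integral
formed like $H_j$ from the first $j$ of them, and let $K_0=1$. When $x$ crosses the
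$j$th contour anticlockwise, $K_j$ increases by $K_{j-1}(x)E_{\ell_j}(x)$. Here
$K_{j-1}$ is the branch which holds on the $j$th contour. Iterating this gives
\[(K_n)_{\ell-}=\sum_j(K_j)_{\ell+}\,E_\ell(x)^{n-j},\]
where the sum is over the $0\leq j\leq n$ such that $\ell_{j+1}=\cdots=\ell_n=\ell$ and
$\arg x_{j+1}<\cdots<\arg x_n$. The last condition holds for a fraction $1/(n-j)!$ of
the orderings, independently of the order of the first $j$ contours. Averaging, and
summing over the $\ell_j$, gives (iii).
\end{proof}

\subsection{}\label{ss:ODE}

\begin{lemma}
The series $B=H'H^{-1}+HP'H^{-1}$ is equal to
$P'+x^{-1}\sum_{n\geq1}\lambda^nF_n$.
\end{lemma}
\begin{proof}
We have $B=Y'Y^{-1}$, where $Y=He^P$. By Lemma \ref{ss:formalRH}(iii),
\begin{equation}\label{eq:Yjump}
Y_{\ell-}=Y_{\ell+}\exp(\lambda\epsilon_\ell).
\end{equation}
So $B$ has no jumps, and its coefficients are holomorphic on $\C\setminus\{0,p\}$. Apply
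Lemma \ref{ss:formalRH}(ii) with $A=xP'(x)$, and use
\[\frac{xP'(x)}{x-x_j}=\Pi(x,x_j)+\frac{x_jP'(x_j)}{x-x_j}.\]
This gives
\begin{multline*}
x(B-P')-\sum_{n\geq1}\lambda^nF_n\\
=xH'H^{-1}+\sum_{n\geq1}\lambda^n\sum_{\ell_1,\ldots,\ell_n}\sum_{j=1}^n\avint
\frac{x_j}{x-x_j}\,E_1\cdots[P'(x_j),E_j]\cdots E_n\,d\nu_n.
\end{multline*}
Consider a coefficient of this series. By the left--hand side, it is holomorphic on
$\C\setminus\{0,p\}$. By the right--hand side and \eqref{eq:ends}, it is holomorphic at
$p$, has at most logarithmic growth at $0$, and tends to $0$ at $\infty$. It therefore
vanishes, by Liouville's theorem.
\end{proof}

Together with Lemma \ref{ss:formalRH}(i), this shows that each $F_n$ is $\g$--valued.

\subsection{}\label{ss:L2}

\begin{lemma}
The operator $g\mapsto\frac1{2\pi i}\int g(y)\,dy/(y-x)$, from $L^2$ of one ray to $L^2$
of another, has norm at most $1$.
\end{lemma}
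\begin{proof}
We may take $y>0$ and $\arg x=\beta\in(0,2\pi)$. The operator commutes with dilations, so
the Mellin transform turns it into a multiplication operator. For real $\xi$,
\[\frac1{2\pi i}\int_0^\infty\frac{y^{-1/2+i\xi}}{y-x}\,dy
=\frac{(-x)^{-1/2+i\xi}}{2i\cosh\pi\xi},\qquad\arg(-x)=\beta-\pi.\]
The multiplier thus has modulus $e^{(\pi-\beta)\xi}/(2\cosh\pi\xi)\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{ss:inverse}}

By \eqref{eq:small}, we can choose $\mu_\ell>\sup_{\ell^*}\|E_\ell\|$ with
$\mu=\sum\mu_\ell<1$. The bound $\|E_\ell\|\leq\mu_\ell$ then holds on nearby rays too.
Apply Lemma \ref{ss:L2} to $x_1,\ldots,x_{n-1}$ in turn, and the Cauchy--Schwarz
inequality to $x_n$. For $n\geq2$ and matrix functions $A_j$ on distinct rays, this gives
\begin{equation}\label{eq:L2}
\Big\|\int A_1(x_1)\cdots A_n(x_n)\,d\nu_n\Big\|\leq
\frac1{2\pi}\|A_1\|_2\,\|A_n\|_2\prod_{j=2}^{n-1}\sup\|A_j\|,
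\end{equation}
where $\|\cdot\|_2$ is the $L^2$ norm formed with the Hilbert--Schmidt norm.

It follows that $F_n=O(n\mu^n)$, locally uniformly for $x\neq p$. Likewise $H_n$ and
$\check H_n$ are $O(\mu^n)$, locally uniformly off the rays $\ell^*$. So all our series
converge for $|\lambda|<1/\mu$. In particular $H$ is invertible, and is $G$--valued by
Lemma \ref{ss:formalRH}(i). As a function of $x$, the kernel $\Pi(x,y)$ is the sum of a
polynomial of degree less than $K$ and of $p\Lambda/((x-p)(y-p))$. Hence $\nabla'$ is
meromorphic, with the stated poles.

By Lemma \ref{ss:ODE}, the function $Y=He^P$ solves in each sector a linear equation
which is holomorphic in $\lambda$. Its analytic continuations are therefore holomorphic
in $\lambda$, and \eqref{eq:Yjump} holds at $\lambda=1$. Near $t=0$, the formula
$Y=H(1-pt)^{-\Lambda}t^\Lambda e^Q$ defines solutions of $\nabla'$ for all admissible
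rays of $\DD$. Their jumps at the rays $\ell+2\pi m$ are conjugates of
$\exp\epsilon_\ell$ by powers of $e^{2\pi i\Lambda}$. So condition (b) of Definition
\ref{ss:canonical} holds.

Finally, substitute
\[\frac1{x_n-x}=-\sum_{m=0}^{N-1}\frac{x_n^m}{x^{m+1}}+\frac{(x_n/x)^N}{x_n-x}\]
in $H_n$ and use \eqref{eq:L2}. This shows that $H$ has an asymptotic expansion
$\hat H=1+O(t)$ on closed sectors free of Stokes rays, and that it is the same on all of
them. Then $\hat g=\hat H(1-pt)^{-\Lambda}$ lies in $G(\C[[t]])$, and
$\hat g\,t^\Lambda e^Q$ is a formal solution of $\nabla'$. By \S\ref{ss:reduction}, its
Stokes factors are the $\exp\epsilon_\ell$.\qed

\subsection{Proof of Corollary \ref{ss:J}}

In this case $\Pi=-Z$, and $E_\ell(x)$ is the sum of the $e^{-zx}\epsilon_z$ with
$z\in\R_{>0}e^{i\ell}$. So $\sum\|\epsilon_z\|<1$ implies \eqref{eq:small}. Since
$dx/x=-dt/t$, Theorem \ref{ss:inverse} produces the connection $d-(Z/t^2+f/t)dt$ with
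$f=-\sum F_n$. This $f$ is given by \eqref{eq:BTLinverse}, with the integrals of the
corollary as coefficients.

Because of the factor $z_1+\cdots+z_n$, we have $f\in[Z,\g]$. We have thus found a
holomorphic right inverse of the Stokes map which fixes $0$. It must agree near $0$ with
the local inverse of \cite{BTL}. To compare individual coefficients, take for $G$ the
upper triangular matrices of size $n+1$. Let $Z$ be diagonal with
$Z_{jj}-Z_{j+1,j+1}=z_j$, and let $\sum\epsilon_\ell$ be a small multiple of the matrix
with ones on the superdiagonal and zeros elsewhere. The upper right entry of
\eqref{eq:BTLinverse} then isolates $J_n(z_1,\ldots,z_n)$.

If $z_j/z_{j+1}\notin\R_{>0}$ for all $j$, consecutive contours are distinct. No
averaging is then needed, and the contours may be kept fixed while the $z_j$ vary
slightly. So $J_n$ is holomorphic at such a point.\qed

\end{document}
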